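# The Assmus–Mattson theorem for arbitrary displacement, without thinness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka's Assmus–Mattson theorem for metric and cometric association schemes controls a code on the irreducible Terwilliger modules of displacement zero. His corollaries reach other modules only if they are thin. We prove an Assmus–Mattson theorem for every nonprimary irreducible module of every such scheme. It contains Tanaka's theorem as the case of displacement zero, and it is sharp. The key step is a new bound on the shape of an irreducible module that does not depend on the diameter. In particular, all subconstituents of a module with endpoint $r$ have dimension at most $2^r$.

## 1. Introduction

### 1.1 Setting

We follow the notation of Tanaka [Ta]. Let $\Gamma$ be a $Q$-polynomial distance-regular graph, that is, a metric and cometric scheme, with vertex set $X$ and diameter $D\ge3$. Let $A_i$ and $E_j$ be its distance matrices and primitive idempotents, acting on $V=\mathbb C^X$.

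Fix $x\in X$, and let $E_i^*$ and $A_j^*$ be the dual idempotents and dual distance matrices at $x$. The Terwilliger algebra $T$ is generated by $A=A_1=\sum\theta_jE_j$ and $A^*=A_1^*=\sum\theta_i^*E_i^*$. The primary module is $W_0=T\hat x$. We write $\Gamma_k(z)$ for the set of vertices at distance $k$ from $z$, and put
$$V_{ij}=(E_0^*V+\dots+E_i^*V)\cap(E_0V+\dots+E_jV).$$

Let $W\subseteq V$ be an irreducible $T$-module with endpoint $r$, dual endpoint $r^*$ and diameter $d$. Thus $E_i^*W\ne0$ exactly for $r\le i\le r+d$, and $E_jW\neq0$ exactly for $r^*\le j\le r^*+d$. If $W\neq W_0$ then $r,r^*\ge1$. The *shape* of $W$ is
$$\rho_i=\dim E^*_{r+i}W=\dim E_{r^*+i}W\qquad(0\le i\le d),$$
with $\rho_{-1}=0$. The module is *thin* if $\rho_0=\dots=\rho_d=1$.

The *displacement* of $W$ is $\eta=r+r^*+d-D$ [T3]. We also put
$$\kappa=\eta-|r-r^*|=2\min(r,r^*)+d-D .$$
Caughman [C, Lemmas 5.1, 7.1] proved $2r+d\ge D$ and $2r^*+d\ge D$. Together with $r+d\le D$ and $r^*+d\le D$, this gives
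$$0\le\kappa\le\eta\le\min(r,r^*).\tag{1}$$

A *code* is a vector $\chi\in V$ that is not a multiple of the all-ones vector or of a single vertex. The main examples are the characteristic vectors $\chi_Y$ of subsets $Y\subseteq X$. Put
$$N(a,b)=|\{a\le i\le b:E_i^*\chi\ne0\}|,\qquad N^*(a,b)=|\{a\le j\le b:E_j\chi\ne0\}|,$$
$$\delta_x=\min\{i\ge1:E_i^*\chi\ne0\},\qquad \delta^*=\min\{j\ge1:E_j\chi\ne0\},$$
and $s_x=N(1,D)$, $s^*=N^*(1,D)$.

A vector $\psi$ is a *relative $t$-design* if $E_j\psi\in W_0$ for all $j\le t$. It is a *relative $t$-codesign* if $E_i^*\psi\in W_0$ for all $i\le t$. We write $m_+=\max(m,0)$.

### 1.2 What was known

Delsarte [D] showed that $E_k^*\chi$ is a relative $(\delta^*-s_x)$-design. Tanaka [Ta, Theorem 3.2] showed dually that $A_\ell\chi$ is a relative $(\delta_x-s^*)$-codesign. Stronger conclusions, about $F\chi$ for all $F\in T$, were known in two situations.

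* **Displacement zero** [Ta, Theorem 5.2]. Suppose that for each $1\le r\le t$ we have $N^*(r,D-r)\le\delta_x-r$ or $N(r,D-r)\le\delta^*-r$. Then $T\chi$ is orthogonal to $V_{ij}\cap W_0^\perp$ whenever $\min(i,j)\le t$ and $i+j=D$. This is the main theorem of [Ta], and it implies the classical theorem [AM]. Its thinness hypothesis is redundant, because modules of displacement zero are always thin; see [Ta, Remark 5.3], [MaT] and [T4].
* **Thin modules** [Ta, Corollaries 3.5, 4.6 and their proofs]. A thin module $W\ne W_0$ is orthogonal to $T\chi$ if $N^*(r^*,r^*+d)\le\delta_x-r$ or $N(r,r+d)\le\delta^*-r^*$.

Other extensions, such as [CDS], [MoT] and [BR], concern particular classes of codes or schemes. I know of no earlier criterion of this kind for general non-thin modules. Such modules occur in the Doob graphs and in the graphs of bilinear, alternating, Hermitian and quadratic forms.

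The general bound on the shape is $\rho_i\le\binom di$, due to Nomura and Terwilliger [NT3]. For endpoint $1$, Terwilliger showed that $\rho_i\le2$; see [HI].

### 1.3 New results

For a code $\chi$ and an irreducible module $W\neq W_0$, consider the conditions
$$N^*(r^*+a,\;r^*+d-a)\le(\delta_x-r-a)_+\quad\text{for all }0\le a\le\kappa,\tag{P}$$
$$N(r+a,\;r+d-a)\le(\delta^*-r^*-a)_+\quad\text{for all }0\le a\le\kappa.\tag{Q}$$
They involve $W$ only through the three integers $r,r^*,d$.

**Theorem 1.** *Let $\chi$ be a code.*

*(a) If an irreducible module $W\ne W_0$ satisfies (P) or (Q), then $T\chi\perp W$. It is enough to check the inequalities for those $a$ with $\rho_a>\rho_{a-1}$.*

*(b) Let $t\ge1$ and $e\ge0$. Suppose that every irreducible $W\ne W_0$ with $\min(r,r^*)\le t$ and $\eta\le e$ satisfies (P) or (Q). Then*
$$T\chi\perp V_{ij}\cap W_0^\perp\quad\text{whenever }\min(i,j)\le t\text{ and }i+j\le D+e.\tag{2}$$

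If $\eta=0$ then $\kappa=0$, $r=r^*$ and $d=D-2r$. So the case $e=0$ of (b) gives Tanaka's main theorem. If $W$ is thin, only $a=0$ needs checking, and (a) gives his criterion for thin modules. In particular, nothing new is claimed for the Hamming and Johnson schemes, whose modules are all thin.

The following consequence needs no information about the modules.

**Corollary 2.** *Let $\chi$ be a code, and put $\tau=\max(\delta_x-s^*,\ \delta^*-s_x)$.*

*(a) If $t+e\le\tau$, then (2) holds.*

*(b) If $2t\le\tau$, then for every $F\in T$ the vector $F\chi$ is both a relative $t$-design and a relative $t$-codesign. In particular, if $\chi=\chi_Y$ and $i\le t$, then $|Y\cap\Gamma_k(x)\cap\Gamma_\ell(z)|$ is independent of $z\in\Gamma_i(x)$, for all $k,\ell$.*

The main work is the following structure theorem.

**Theorem 3.** *Every irreducible $T$-module satisfies*
$$\rho_i\le\rho_{i-1}\quad(\kappa<i\le d),\qquad\qquad \rho_i\le\sum_{a=0}^{i}\binom\kappa a\le2^\kappa\quad(0\le i\le d).$$

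Since $\rho_i=\rho_{d-i}$, the shape is constant for $\kappa\le i\le d-\kappa$. By (1), $\rho_i\le 2^{\eta}\le2^{\min(r,r^*)}$. This contains both the thinness in displacement zero and the bound for endpoint $1$.

Finally, Theorem 1 and Corollary 2 are sharp in the following senses.

**Theorem 4.**

*(a) Suppose that the inequality in (P) fails for some $a$ with $\rho_a>\rho_{a-1}$. Then $W$ contains a code $\chi'$ with $\delta_x(\chi')\ge\delta_x(\chi)$ such that $E_j\chi'=0$ whenever $E_j\chi=0$. The dual statement holds for (Q).*

*(b) For all $1\le e\le t$ there is a code $\chi$ in a Doob graph with $\tau=t+e-1$, such that (2) fails and some $F\chi$ is not a relative $t$-codesign. So neither $t+e$ nor $2t$ can be lowered in Corollary 2.*

*(c) There is a subset $Y$ of a Doob graph with $\delta_x=3$ and $s^*=1$ for which $|Y\cap\Gamma_3(x)\cap\Gamma_2(z)|$ is not constant on $z\in\Gamma_2(x)$. So thinness cannot simply be deleted from [Ta, Corollary 3.5], even for subsets.*

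## 2. Quoted results

Each fact below remains true when the roles of $(A,A_i,E_j)$ and $(A^*,A_i^*,E_j^*)$ are exchanged.

**(F1) Relations in $T$** [T2, Lemmas 3.2, 5.4]; see also [ITT]. We have $E_i^*A_DE_j^*=0$ if $i+j<D$. The ratio $(\theta_{i-2}-\theta_{i+1})/(\theta_{i-1}-\theta_i)$ is a constant $\beta+1$, and the $\theta_i^*$ give the same constant. There are scalars $\gamma,\varrho$ with
$$[A,\ A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*]=0.$$

Write $\beta=q+q^{-1}$. If $q\neq\pm1$, then $\theta_i$ has the form $c+c'q^i+c''q^{-i}$. Since the $\theta_i$ are distinct, it follows that $q^j\ne1$ for $1\le j\le D$. We write $[m]=1+q+\dots+q^{m-1}$ and $[m]!=[1][2]\cdots[m]$.

**(F2) The split decomposition** [ITT, Lemma 4.5, Theorem 4.6, Corollary 5.7, Lemma 6.5]. An irreducible module has a decomposition $W=U_0\oplus\dots\oplus U_d$ with $\dim U_i=\rho_i$ and
$$U_0+\dots+U_i=E_r^*W+\dots+E^*_{r+i}W.$$
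Let $R$ and $L$ act on $U_i$ as $A-\theta_{r^*+i}$ and $A^*-\theta^*_{r+i}$. Then $RU_i\subseteq U_{i+1}$ and $LU_i\subseteq U_{i-1}$, where $U_{-1}=U_{d+1}=0$. The map $R^{d-2i}:U_i\to U_{d-i}$ is bijective for $i\le d/2$.

Moreover, $V_{ij}\cap W\ne0$ implies $i\ge r$, $j\ge r^*$ and $(i-r)+(j-r^*)\ge d$.

**(F3) The binomial bound** [NT3]. We have $\rho_i\le\binom di$. In particular $\rho_0=\rho_d=1$.

**(F4) The switching element** [NT1, Theorems 6.7, 13.3]. Let $q\ne-1$. The module $W_0$ has a basis in which $A$ is lower bidiagonal, with diagonal $\theta_0,\dots,\theta_D$ and all subdiagonal entries $1$. On $W_0$, the matrix $A_D$ is a nonzero multiple of the switching element. For $j\le i$, the $(i,j)$-entry of that element in this basis is
$$\frac{[i]!\,[D-j]!\,[D-i+j]!}{[j]!\,[i-j]!\,[D-i]!\,[D]!}\cdot\frac{\phi_D\phi_{D-1}\cdots\phi_{D-j+1}}{\varphi_1\varphi_2\cdots\varphi_i}\prod_{h=0}^{i-j-1}(\theta_D^*-\theta_h^*).$$
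Here $\varphi_h,\phi_h$ are the split parameters of $W_0$, which are nonzero. So all these entries are nonzero.

Write $A_D=f(A)$ with $f$ a polynomial. For a bidiagonal matrix as above, the $(i,j)$-entry of $f(A)$ is the divided difference $f[\theta_j,\dots,\theta_i]$. Hence
$$f[\theta_j,\theta_{j+1},\dots,\theta_i]\ne0\qquad(0\le j\le i\le D).\tag{3}$$

**(F5) The case $q=-1$.** By [T1], $\Gamma$ is then a cube of even diameter, an Odd graph or a folded $(2D+1)$-cube. These graphs are bipartite or almost bipartite, so all their irreducible modules are thin [C], [CMT].

## 3. Two lemmas on the $q$-Serre relations

This section does not refer to the graph. Fix $n\ge1$ and $q\in\mathbb C\setminus\{0\}$ such that
$$q=1,\qquad\text{or}\qquad q^j\ne1\ \text{ for }1\le j\le2n.\tag{4}$$
Put $\beta=q+q^{-1}$ and
$$S(X,Y)=X^3Y-(\beta+1)X^2YX+(\beta+1)XYX^2-YX^3.$$
Let $\mathcal U$ be the algebra with generators $R,L$ and relations $S(R,L)=S(L,R)=0$. It is graded by *height*, with $|R|=1$ and $|L|=-1$.

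A *pointed module* is a graded $\mathcal U$-module $G=\bigoplus_iG_i$ with a vector $v$ such that $G=\mathcal Uv$, $G_0=\mathbb Cv$, and $G_i=0$ for $i<0$.

For homogeneous $u\in\mathcal U$ put $\operatorname{ad}u=Ru-q^{|u|}uR$. This operator obeys the Leibniz rule
$$\operatorname{ad}(uu')=(\operatorname{ad}u)\,u'+q^{|u|}u\,(\operatorname{ad}u').\tag{5}$$
Since $\operatorname{ad}^3L=S(R,L)=0$, we get $\operatorname{ad}^{2b+1}(L^b)=0$. Explicitly,
$$\sum_{i=0}^{2b+1}c_i\,R^{2b+1-i}L^bR^i=0,\qquad\text{where}\quad\sum_ic_i\lambda^i=\prod_{j=-b}^{b}(1-q^j\lambda).\tag{6}$$
By symmetry, (6) also holds with $R$ and $L$ exchanged.

The first lemma adapts the word reduction of Ito and Terwilliger [IT]. We prove it because we need it under the weak assumption (4).

**Lemma 5.** *If $G$ is pointed and $R^nv=0$, then $\dim G_i\le\binom{n-1}{i}$ for all $i\ge0$.*

*Proof.* Since $Lv=0$, we need only the empty word and the words whose rightmost letter is $R$. Such a word $\cdots R^{a_3}L^{a_2}R^{a_1}$ is determined by its run lengths $(a_1,\dots,a_s)$. Order these words first by increasing length, then by decreasing $\sum a_i^2$, and then lexicographically by run lengths.

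Call $w$ *essential* if $wv$ is not in the span of the vectors $w'v$ with $w'$ earlier than $w$. The vectors $wv$ with $w$ essential form a basis of $G$. An essential word has no nonempty right factor of height $\le0$, because such a factor sends $v$ into $\mathbb Cv$.

*Claim. If $w$ is essential and all $a_i\le n$, then $a_1>a_2>\dots>a_s$.*

If $s\ge2$, then $a_1>a_2$ by the last remark. So if the claim fails, there are consecutive run lengths $a,b,c$ with $a>b\le c$. They form a factor $X^cY^bX^a$ of $w$, where $\{X,Y\}=\{R,L\}$. Put $m=a+c$, so that $2b+1\le m\le2n$. For $0\le k\le m$, let $w_k$ be obtained from $w$ by replacing this factor with $X^{m-k}Y^bX^k$.

By (6), the vectors $w_kv$ satisfy a linear recurrence in $k$ with characteristic roots $q^{-b},\dots,q^b$. If $q\ne1$, these roots are distinct, and $w_kv=q^{-bk}p(q^k)$ for a vector-valued polynomial $p$ of degree at most $2b$. The nodes $q^0,\dots,q^m$ are distinct by (4). If $q=1$, then $w_kv=p(k)$ for such a polynomial. In both cases, interpolation expresses $wv=w_av$ as a combination of the $2b+1$ vectors $w_kv$ with
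$$k\in\{0,\dots,b\}\cup\{m-b+1,\dots,m\}.$$

For these $k$ we have $\min(k,m-k)\le b\le\min(a,c)$. Hence $k^2+(m-k)^2\ge a^2+c^2$, with equality only if $k=b=c$. If $k\in\{0,m\}$, runs may merge, which only increases the sum of squares. In the equality case the runs $(a,b,b)$ become $(b,b,a)$, which is lexicographically earlier. So each of these words $w_k$ either kills $v$ or is earlier than $w$. This contradicts the choice of $w$ and proves the claim.

Suppose $G_n\ne0$, and let $w$ be the first word of height $n$ with $wv\neq0$. It is essential, and no proper right factor of it has height $n$. So all its right factors have heights between $0$ and $n$, and all $a_i\le n$. By the claim, $n=a_1-a_2+a_3-\cdots\le a_1$. Then $wv=0$, a contradiction.

Thus $G_n=0$, and every essential word has all $a_i\le n-1$. By the claim, $n-1\ge a_1>\dots>a_s\ge1$. Put $a_{s+1}=0$, and send an essential word of height $i$ to the set of integers in $(a_2,a_1]\cup(a_4,a_3]\cup\cdots$. This is an injection into the $i$-subsets of $\{1,\dots,n-1\}$. ∎

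The second lemma is the heart of the paper. We reduce it to Lemma 5 by constructing a second action of $\mathcal U$. The construction is an elementary form of Lusztig's symmetries [L, Chapter 38]. The statement was suggested by the Weyl modules of Chari and Pressley [CP].

**Lemma 6.** *Let $G$ be pointed. Suppose that every nonempty word of height $\le0$ kills $v$, and that $L^nR^mv=0$ for all $m\ge0$. Then*
$$\dim G_i/RG_{i-1}\le\binom{n-1}{i}\qquad(i\ge0).$$

*Proof.* If $n=1$, then $G$ is spanned by the vectors $R^mv$, and the result is clear. Let $n\ge2$. Then (4) gives $q\neq-1$ and $\beta(\beta+1)\ne0$.

Let $\mathcal F$ be the free algebra on letters $x,y,z$ of heights $-1,0,1$. Define linear maps $\partial,\Delta$ on $\mathcal F$, both obeying the Leibniz rule (5), by
$$\partial x=y,\quad\partial y=z,\quad\partial z=0,\qquad\qquad\Delta z=y,\quad\Delta y=q^{-1}x,\quad\Delta x=0.$$
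Put
$$\sigma=q\,xxy-(1+q)\,xyx+yxx.$$
Let $I$ be the left ideal of $\mathcal F$ generated by

* the elements $(\partial^j\sigma)g$, for $j\ge0$ and $g\in\mathcal F$;
* the elements $\partial^j(x^n)$, for $j\ge0$;
* the nonempty monomials of height $\le0$.

The quotient $\Omega=\mathcal F/I$ is graded by height, with $\Omega_0=\mathbb C\bar1$ and $\Omega_i=0$ for $i<0$.

*Step 1: $\Omega_i$ maps onto $G_i/RG_{i-1}$.* Define an algebra homomorphism $\pi:\mathcal F\to\mathcal U$ by $x\mapsto L$, $y\mapsto\operatorname{ad}L$, $z\mapsto\operatorname{ad}^2L$. It preserves height, and $\pi\partial=\operatorname{ad}\circ\pi$.

Expansion gives $\pi(\sigma)=-S(L,R)=0$. The element $\pi(\partial^j(x^n))=\operatorname{ad}^j(L^n)$ is a combination of words $R^aL^nR^b$. A nonempty monomial of height $\le 0$ maps to a combination of nonempty words of that height. Hence $\pi(I)v=0$.

For homogeneous $g$ we have $\pi(g)R=q^{-|g|}\big(R\pi(g)-\pi(\partial g)\big)$. So $\sum_jR^j\pi(\mathcal F)$ contains $1$ and is closed under right multiplication by $R$ and $L$. It therefore equals $\mathcal U$. Thus $G=\pi(\mathcal F)v+RG$, which proves Step 1.

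*Step 2: $\Delta I\subseteq I$ and $z^n\in I$.* Put $H=q\,\partial\Delta-\Delta\partial$. When $H$ is applied to a product, the cross terms cancel, leaving
$$H(gg')=H(g)g'+q^{2|g|}gH(g').$$
Also $Hx=-q^{-1}x$, $Hy=0$ and $Hz=qz$. Hence $H$ acts in height $k$ as the scalar $\nu_k=q(q^{2k}-1)/(q^2-1)$, read as $k$ when $q=1$.

Suppose that $g$ has height $-k$ and $\Delta g=0$. By induction on $j$,
$$\Delta\partial^jg=\mu_j\,\partial^{j-1}g\quad(j\ge1),\qquad\text{where }\ \mu_0=0,\ \ \mu_{j+1}=q\mu_j-\nu_{j-k}.\tag{7}$$
This applies to $g=x^n$. It also applies to $g=\sigma$, since
$$\Delta\sigma=q^{-1}\big(q^{-1}-(1+q)q^{-1}+1\big)x^3=0.$$
Moreover, $\Delta$ lowers height and preserves the length of monomials. The Leibniz rule now gives $\Delta I\subseteq I$.

For $k=n$, the recurrence in (7) has the solution
$$\mu_j=q^{j-2n}\,\frac{[j]\,[2n+1-j]}{[2]}\qquad(0\le j\le 2n).$$
By (4), $\mu_j\neq0$ for $1\le j\le2n$. So $\partial^{2n}(x^n)\ne0$. This element has length $n$ and height $n$, so it is a nonzero multiple of $z^n$. Hence $z^n\in I$.

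*Step 3: the element $\sigma'=zzy-(1+q)\,zyz+q\,yzz$ acts as zero on $\Omega$.* The Leibniz rule gives in turn
$$\begin{aligned}
\partial\sigma&=\beta\,yxy-q^{-1}xyy-q\,yyx+q^{-1}xxz-(1+q^{-1})\,xzx+zxx,\\
\partial^2\sigma&=(\beta+1)\big(zxy+q^{-1}yxz-q^{-1}xzy-yzx\big),\\
\partial^3\sigma&=(\beta+1)\big(q\,zyy+q^{-1}yyz-\beta\,yzy+(1+q^{-1})\,zxz-q^{-1}xzz-zzx\big),\\
\partial^4\sigma&=-\beta(\beta+1)\,\sigma'.
\end{aligned}$$
Since $\beta(\beta+1)\ne0$, we have $\sigma'\mathcal F\subseteq I$.

*Step 4: $\Omega$ is a pointed module.* On $\Omega$, let $R'$ be left multiplication by $z$, and let $L'$ be the map induced by $\Delta$. They raise and lower height by $1$. Regard $x$ and $y$ also as left multiplication operators. The Leibniz rule for $\Delta$ then reads
$$y=L'R'-qR'L',\qquad q^{-1}x=L'y-yL',\qquad 0=L'x-q^{-1}xL'.$$
Eliminating $x$ and $y$ gives $S(L',R')=0$. Substituting the first equation into $\sigma'$ gives $\sigma'=-q\,S(R',L')$, so $S(R',L')=0$ by Step 3. The first two equations also show that $R'$ and $L'$ generate $\Omega$ from $\bar1$.

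So $\Omega$ is pointed, and $R'^{\,n}\bar1=0$ by Step 2. Lemma 5 gives $\dim\Omega_i\le\binom{n-1}i$, and Step 1 finishes the proof. ∎

## 4. Proof of Theorem 3

If $q=-1$, then $W$ is thin by (F5), and the theorem holds.

If $d\le\kappa+1$, then (F3) gives $\rho_i\le\binom{\kappa+1}{i}=\binom\kappa i+\binom\kappa{i-1}$. The only possible index with $\kappa<i\le d$ is $i=d$, and $\rho_d=1$. So the theorem holds in this case too.

Now let $q\ne-1$ and $d\ge\kappa+2$. All the facts we use are self-dual, so we may assume $r\le r^*$. Put
$$n=\kappa+1=2r+d-D+1.$$
By (1), $D\ge r+d\ge2\kappa+2=2n$. So (4) holds by (F1).

**A pointed module.** Take $U_i,R,L$ from (F2), and let $v$ span $U_0=E_r^*W$. Consider the span of the vectors $wv$, where $w$ is a word in $R$ and $L$. Each $wv$ lies in a single $U_i$, so this span is invariant under $A$ and $A^*$. It therefore equals $W$.

Let $W^{(p)}$ be the span of the vectors $wv$ with $w$ of length at most $p$, and put
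$$G=\bigoplus_{p\ge0}W^{(p)}/W^{(p-1)},\qquad W^{(-1)}=0.$$
The decomposition $W=\bigoplus U_i$ induces a grading $G=\bigoplus G_i$ with $\dim G_i=\rho_i$. The maps $R,L$ induce maps on $G$ that raise $p$ by $1$. Let $\bar v\in G$ be the image of $v$. A word $w$ kills $\bar v$ exactly when $wv$ is a combination of vectors $w'v$ with $w'$ shorter than $w$. In particular, every nonempty word of height $\le0$ kills $\bar v$.

Apply the commutator relation of (F1) to a vector in $U_i$, and take the component in $U_{i+2}$. Each term has at most three factors $A$ and one factor $A^*$. A contribution to this component therefore has either three factors $R$ and one $L$, or two factors $R$ and no $L$. So on $U_i$ the map $S(R,L)$ is a scalar multiple of $R^2$.

Dually, on $U_i$ the map $S(L,R)$ is a scalar multiple of $L^2$. Comparing lengths shows that both $S(R,L)$ and $S(L,R)$ vanish on $G$. Thus $G$ is a pointed module.

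**The relations $L^nR^m\bar v=0$.** For $n=1$, the following computation is the one used in [NT2] and [T4] to prove thinness.

By (F1), $A_Dv\in\sum_{i=D-r}^{r+d}E_i^*W$. This sum has $n$ terms. So $g(A^*)A_Dv=0$, where
$$g(\lambda)=\prod_{i=D-r}^{r+d}(\lambda-\theta_i^*)$$
is monic of degree $n$.

We have $R^mv=\prod_{i<m}(A-\theta_{r^*+i})\,v$. Newton interpolation at the eigenvalues of $A$ on $W$ gives
$$A_Dv=\sum_{m=0}^d\alpha_mR^mv,\qquad\alpha_m=f[\theta_{r^*},\dots,\theta_{r^*+m}].$$
Every $\alpha_m$ is nonzero by (3).

On each $U_i$, the map $g(A^*)$ equals $L^n$ plus a linear combination of $1,L,\dots,L^{n-1}$. For $n<m\le d$, the $U_{m-n}$-component of $g(A^*)A_Dv=0$ therefore gives
$$\alpha_mL^nR^mv\in\operatorname{span}\{L^jR^{m-n+j}v:0\le j<n\}.$$
The words on the right are shorter than $L^nR^m$, so $L^nR^m\bar v=0$. The same equation holds for $m\le n$, because the word then has height $\le0$. It holds for $m>d$ because then $R^mv=0$.

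Lemma 6 now applies to $G$, and yields
$$\rho_i-\rho_{i-1}\le\dim G_i/RG_{i-1}\le\binom\kappa i\qquad(0\le i\le d).$$
Both assertions of Theorem 3 follow. ∎

## 5. Proofs of Theorem 1 and Corollary 2

We first compute the dimension of the space of vectors in $W$ with prescribed supports. The basis used in the proof comes from Nomura's refinement of the split decomposition [N].

**Proposition 7.** *Let $W$ be irreducible, $J\subseteq\{0,\dots,d\}$ and $b\in\mathbb Z$. Put*
$$Z=\Big(\sum_{j\in J}E_{r^*+j}W\Big)\cap\Big(\sum_{i=b_+}^{d}E^*_{r+i}W\Big),\qquad J_a=\{j\in J:a\le j\le d-a\}.$$
*Then*
$$\dim Z=\sum_{0\le a\le\min(\kappa,\,d/2)}(\rho_a-\rho_{a-1})\,\big(|J_a|-(b-a)_+\big)_+ ,$$
*and every term of the sum is nonnegative.*

*Proof.* For $0\le a\le d/2$ put $K_a=U_a\cap\ker R^{d-2a+1}$. The bijectivity in (F2) gives $U_a=K_a\oplus RU_{a-1}$ and $\dim K_a=\rho_a-\rho_{a-1}$. It also shows that the vectors $R^ku$ form a basis of $W$, where $a\le d/2$, the vector $u$ runs through a basis of $K_a$, and $0\le k\le d-2a$. By Theorem 3, $K_a=0$ for $a>\kappa$.

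For a basis vector $u\in K_a$, let $C_u$ be the span of the vectors $R^ku$. Then $W=\bigoplus_uC_u$. Since $R^ku=\prod_{j=a}^{a+k-1}(A-\theta_{r^*+j})\,u$, the space $C_u$ is $A$-invariant, and
$$p(A)u\longmapsto\big(p(\theta_{r^*+j})\big)_{a\le j\le d-a}$$
is an isomorphism from $C_u$ onto $\mathbb C^{d-2a+1}$.

The orthogonal complement of $Z$ in $W$ is
$$\sum_{j\notin J}E_{r^*+j}W+\sum_{i<b}U_i .$$
Each of these two subspaces is the direct sum of its intersections with the spaces $C_u$. In $C_u$, the first consists of the vectors whose coordinates in $J_a$ vanish. The second consists of the vectors $p(A)u$ with $\deg p<b-a$.

The evaluations of these polynomials at $|J_a|$ distinct points span a space of dimension $\min(|J_a|,(b-a)_+)$. So the sum of the two intersections has codimension $(|J_a|-(b-a)_+)_+$ in $C_u$. Summing over $u$ gives the formula. ∎

**Proof of Theorem 1(a) and Theorem 4(a).** Apply Proposition 7 with
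$$J=\{0\le j\le d:E_{r^*+j}\chi\ne0\},\qquad b=\delta_x-r .$$
Then $|J_a|=N^*(r^*+a,r^*+d-a)$. So $Z=0$ if and only if the inequality in (P) holds for every $a\le\kappa$ with $\rho_a>\rho_{a-1}$. (For $a>d/2$ that inequality is trivial.)

Let $\chi_W$ be the orthogonal projection of $\chi$ on $W$. The projection commutes with $T$, because $T$ is closed under adjoints. Since $r\ge1$, it follows that $\chi_W\in Z$. If $Z=0$, then $\chi\perp W$, and hence $T\chi\perp W$.

If $Z\ne0$, take a nonzero $\chi'\in Z$. It is orthogonal to the all-ones vector, so it is a code, and it has the properties stated in Theorem 4(a).

The arguments for (Q) are dual. ∎

**Proof of Theorem 1(b).** Write $W_0^\perp$ as an orthogonal direct sum of irreducible modules $W$. Then $V_{ij}\cap W_0^\perp=\bigoplus_W(V_{ij}\cap W)$. If $V_{ij}\cap W\neq0$, then (F2) gives $\min(r,r^*)\le\min(i,j)\le t$ and $\eta\le i+j-D\le e$. So $T\chi\perp W$ by part (a). ∎

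**Proof of Corollary 2.** The definition of $\kappa$ gives
$$\max(r,r^*)+\kappa=\min(r,r^*)+\eta .$$
Let $W\ne W_0$ satisfy $\min(r,r^*)+\eta\le\tau$. If $\tau=\delta_x-s^*$, then $s^*\le\delta_x-r-\kappa$, so (P) holds. If $\tau=\delta^*-s_x$, then (Q) holds in the same way. Part (a) now follows from Theorem 1(b).

For (b), let $W\ne W_0$ satisfy $\min(r,r^*)\le t$. By (1), $\min(r,r^*)+\eta\le2t\le\tau$, so $T\chi\perp W$. Hence every $F\chi$ lies in the sum of $W_0$ and modules with $r,r^*>t$. So $F\chi$ is a relative $t$-design and a relative $t$-codesign. Finally, $|Y\cap\Gamma_k(x)\cap\Gamma_\ell(z)|$ is the $z$-entry of $A_\ell E_k^*\chi_Y$. ∎

## 6. Sharpness in the Doob graphs

Let $\zeta=e^{\pi i/3}$. The Shrikhande graph $\mathrm{Sh}$ is the Cayley graph of $\mathbb Z[\zeta]/4\mathbb Z[\zeta]$ with respect to the six classes $a_k$ of $\zeta^k$, for $k\in\mathbb Z/6$. Its other nonzero vertices are $b_k=a_k+a_{k+1}$ and $c_k=2a_k=c_{k+3}$. The neighbours of $a_k$ and $b_k$ are
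$$a_k:\ \ 0,\ a_{k\pm1},\ b_{k-1},\ b_k,\ c_k;\qquad\qquad b_k:\ \ a_k,\ a_{k+1},\ b_{k\pm2},\ c_k,\ c_{k+1}.$$

A Doob graph is a Cartesian product of copies of $\mathrm{Sh}$ and $K_4$. It has the parameters of the Hamming graph $H(D,4)$, so it is $Q$-polynomial with $\theta_j=3D-4j$. We take $x=0$ and call the distance from $x$ the *weight*.

**Proof of Theorem 4(b).** In $\mathrm{Sh}$ put $p=\sum_k\zeta^k\hat a_k$ and $p'=(1+\zeta)\sum_k\zeta^k\hat b_k$. In $K_4$ let $o=\hat 0$, and let $o'$ be the sum of the other three vertices. Then
$$Ap=p+p',\qquad Ap'=3p-p',\qquad Ao=o',\qquad Ao'=3o+2o'.$$
Define vectors on $\mathrm{Sh}\times K_4$ and on $K_4\times K_4$ by
$$w=3\,p\otimes o'-3\,p'\otimes o-2\,p'\otimes o',\qquad w'=o\otimes o'-o'\otimes o.$$
The formulas above give $Aw=w$ and $Aw'=2w'$.

Let $\Gamma=(\mathrm{Sh}\times K_4)^e\times(K_4\times K_4)^{t-e}$, which has diameter $D=2t+e$. Put
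$$\chi=w^{\otimes e}\otimes w'^{\,\otimes(t-e)}.$$
Then $\chi\in E_{t+e}V$, and its support has weights $t+e,\dots,t+2e$. So $s^*=1$, $s_x=e+1$ and $\delta_x=\delta^*=t+e$. Hence $\tau=t+e-1$.

Consider the following elements of $T$:
$$A^-=\sum_iE_{i-1}^*AE_i^*,\qquad A^\circ=\sum_iE_i^*AE_i^*,\qquad B=A^-A^\circ-A^\circ A^-.$$
On a Cartesian product, each of them acts as the sum of its actions on the factors. Direct computation gives
$$B(3\,p\otimes o'-3\,p'\otimes o)=36\,p\otimes o,\qquad B(p\otimes o)=0,\qquad Bw'=0.$$
Therefore $F=B^eE^*_{t+e}$ satisfies
$$F\chi=e!\,36^e\,(p\otimes o)^{\otimes e}\otimes w'^{\,\otimes(t-e)}\ne0.$$

This vector lies in $E_t^*V$ and has coordinate sum zero. So it lies in $W_0^\perp$ and is not a relative $t$-codesign.

The graph $\mathrm{Sh}\times K_4$ has diameter $3$, and $w'=E_1w'$. Hence $E_jF\chi=0$ for $j>3e+(t-e)=D+e-t$. Thus $F\chi$ is a nonzero element of $V_{t,D+e-t}\cap W_0^\perp$, and (2) fails. ∎

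**Proof of Theorem 4(c).** Koolen and Munemasa [KM] constructed a perfect $1$-code $Y$ in $\mathrm{Sh}\times H(3,4)$. After a translation, $x\in Y$. Then $\delta_x=3$. Also $s^*=1$, because $(A+I)\chi_Y$ is the all-ones vector.

The codeword adjacent to $(b_0,0)$ has weight $3$, so it is $y_0=(b_0,s)$ for some $s$ of weight $1$. No other codeword has second coordinate $s$, because $\mathrm{Sh}$ has diameter $2$.

Let $z=(a_k,s)$. It has four neighbours of weight $2$. These are $(a_{k\pm1},s)$ and the two vertices $(a_k,s')$, where $s'\ne s$ has the same support as $s$. Call this set $P$.

A vertex of weight $3$ at distance $2$ from $z$, with second coordinate different from $s$, differs from $z$ by one step in each of two factors. One step keeps the weight and the other raises it. So this vertex has exactly one neighbour in $P$.

Conversely, each $z'\in P$ is adjacent to exactly one codeword $y$, and $y$ has weight $3$. If $y$ is also adjacent to $z$, then $z,z',y$ form a triangle with weights $2,2,3$. Such a triangle lies in the Shrikhande factor, so $y=y_0$.

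Hence the codewords in $\Gamma_3(x)\cap\Gamma_2(z)$ other than $y_0$ correspond bijectively to the elements of $P$ not adjacent to $y_0$.

* For $k=0$, one element of $P$ is adjacent to $y_0$, and $y_0\notin\Gamma_2(z)$. So $|Y\cap\Gamma_3(x)\cap\Gamma_2(z)|=3$.
* For $k=3$, no element of $P$ is adjacent to $y_0$, and $y_0\in\Gamma_2(z)$. So $|Y\cap\Gamma_3(x)\cap\Gamma_2(z)|=5$. ∎

For this code, the numerical hypothesis of [Ta, Corollary 3.5] holds with $t=2$, but its conclusion fails. Corollary 2(b) gives $t=1$, which is therefore the exact value.
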